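\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{Irrational projections of integer points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Project the integer points of a large sphere in $\bR^d$ to a fixed irrational line. We show that for $d\geq5$ the gaps between the projected points tend to zero away from the two poles. No Diophantine condition is needed, the sphere may be replaced by any rational ellipsoid, and the statement is false for $d\leq4$. This solves the positive definite version of the Oppenheim problem for a linear form on a rational quadric. For Diophantine directions we also obtain an asymptotic formula.
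\end{abstract}

\maketitle

\section{Introduction}

Fix a positive definite integral quadratic form $Q$ in $d$ variables, for instance the sum of $d$ squares, and put
\[
X(n)=\{x\in\bZ^d:Q(x)=n\}.
\]
Let $\cN$ be the set of positive integers that $Q$ represents over $\bZ_p$ for every prime $p$. Fix also a real linear form $L(x)=u\cdot x$, scaled so that its maximum on the ellipsoid $Q=1$ equals $1$. Then $L(X(n))$ is a finite subset of $[-\sqrt n,\sqrt n]$, and our subject is the size of its gaps.

For $m\in\bR^d$ let $\rho(m)$ be the Euclidean distance from $m$ to the line $\bR u$. We call $L$ \emph{irrational} if $\rho(m)>0$ for all non-zero $m\in\bZ^d$. If $L$ is not irrational, then $L(\bZ^d)$ is discrete and the gaps are bounded from below.

\begin{problem}\label{prob}
Suppose that $L$ is irrational. Do the gaps of $L(X(n))$, away from the ends $\pm\sqrt n$, tend to zero as $n\to\infty$ in $\cN$?
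\end{problem}

For a sum of $d\leq4$ squares the set $X(4^j)$ has at most $24$ elements, so the answer is negative. We show that it is positive in all other dimensions.

\begin{thm}\label{thm:main}
Let $d\geq5$, let $L$ be irrational and let $0<\varepsilon<1$. For every sufficiently large $n\in\cN$ and every real $b$ with $|b|\leq(1-\varepsilon)\sqrt n$, there is $x\in\bZ^d$ with
\[
Q(x)=n\quad\text{and}\quad|L(x)-b|<\varepsilon.
\]
\end{thm}

For most $L$ we can also count the solutions. Call $L$ \emph{Diophantine} if $\rho(m)\gg|m|^{-B}$ for some $B$ and all non-zero $m\in\bZ^d$. This holds for almost every direction and for every irrational algebraic direction. Let $\fS(n)$ be the usual singular series of the equation $Q(x)=n$, so that $\fS(n)\asymp1$ on $\cN$ when $d\geq5$. The image under $L$ of the measure $dy/dQ$ on $\{Q=1\}$ has the density
\[
\sigma(\beta)=c_Q\max(0,1-\beta^2)^{(d-3)/2},\qquad c_Q>0.
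\]

\begin{thm}\label{thm:count}
Let $d\geq5$ and let $L$ be Diophantine. Uniformly for $n\geq2$, $b\in\bR$ and $0<h\leq1$,
\begin{equation}\label{eq:count}
\begin{split}
&\#\{x\in X(n):b<L(x)\leq b+h\}\\
&\qquad=n^{\frac{d-3}2}\Bigl(\fS(n)\,\sigma\bigl(b/\sqrt n\bigr)\,h+O\bigl((\log n)^{-1/10}\bigr)\Bigr).
\end{split}
\end{equation}
\end{thm}

For $d=5$ some Diophantine condition is necessary here, even for an upper bound of the right order (Proposition \ref{prop:baire}).

When $Q$ is indefinite, the joint values of $Q$ and $L$ were studied by Dani and Margulis \cite{DM} and by Gorodnik \cite{Gor}. Sargent \cite{Sa1,Sa2} proved density and equidistribution of the values of linear forms on a fixed rational quadric, provided that $Q$ is indefinite on their common kernel. These works use unipotent flows in the stabilizer of the forms, a group which is compact in our setting. Problem \ref{prob} is related to their results as the conjecture of Davenport and Lewis \cite{DL} is related to that of Oppenheim. The Davenport--Lewis conjecture, on the gaps between the values of a single irrational definite form, was proved by Bentkus and G\"otze \cite{BG} in at least nine variables and by G\"otze \cite{Got} in at least five. In Theorem \ref{thm:main} the kernel of $L$ may have dimension four. Chow \cite{Ch} has studied linear forms on cubic hypersurfaces by the circle method.

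The closest estimate for definite forms comes from Kloosterman's method. It evaluates the Fourier transform of $X(n)$ with an error $O(n^{(d-1)/4+\epsilon})$, see Magyar \cite{Mag}. For $d\geq6$ this is smaller than the main term in \eqref{eq:count}. For $d=5$ it is not, even without the $\epsilon$, and this case is the main content of the paper.

Our proof distinguishes two situations for each $n$. If $u$ has no very good rational approximation of small height, we use that the complete sums for $d=5$ are Sali\'e sums, which vanish half of the time. The relevant frequencies are the integer vectors near the line $\bR u$. They contain long two-dimensional progressions, and averaging along these gains a constant factor at each small prime dividing the modulus. Saving a power of a logarithm from the mean absolute value of complete sums is an idea of Hooley \cite{Ho1,Ho2}, developed further by Fouvry and Michel \cite{FM}. If instead $u$ is very close to the direction of a short integer vector $v$, we look for solutions in a well chosen translate of the lattice $\bZ^d\cap v^\perp$. There we need a form of the known results on integer points in small caps (see Sardari \cite{Sar}) with polynomial dependence on $v$.

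The method does not reach sums of four squares with $n$ restricted to odd values. We expect Theorem \ref{thm:main} to hold there too, but we do not prove it.

\section{Notation and organization of the paper}

From now on $d\geq5$, $R=\sqrt n$ is large, and $Q(x)=\frac12x^tAx$ with an integral symmetric matrix $A$. We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(y)e(-\xi\cdot y)\,dy$. A starred sum runs over invertible residues, $\bar a$ is the inverse of $a$, and $\nu(q)$ is the number of distinct primes dividing $q$. Implied constants may depend on $Q$, on $L$, and on the parameters $\delta$, $\epsilon$ and $N$ where these occur.

For $0<\delta<\frac12$ we say that $L$ is \emph{$(R,\delta)$-generic} if no $v\in\bZ^d\setminus\{0\}$ satisfies
\begin{equation}\label{eq:approx}
|v|\leq R^\delta\quad\text{and}\quad\rho(v)\leq R^{\delta-1}.
\end{equation}
By comparing volumes we have, for all $U,V\geq1$,
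\begin{equation}\label{eq:tube}
\#\{m\in\bZ^d:|m|\leq U,\ \rho(m)\leq V\}\ll UV^{d-1}.
\end{equation}

In \S\ref{sec:formula} we set up the circle method on a translate of a sublattice of $\bZ^d$. We apply it to generic forms in \S\ref{sec:generic} and to rational hyperplanes in \S\ref{sec:grids}. The two results are combined in \S\ref{sec:deduce}.

\section{Counting the points of a grid on an ellipsoid}\label{sec:formula}

\subsection{The delta symbol}
The next lemma is a version of the identity of Duke, Friedlander and Iwaniec \cite{DFI}, as used by Heath-Brown \cite{HB}. We include a proof because we cannot afford to lose a factor $R^\epsilon$.

\begin{lem}\label{lem:delta}
There is a function $P$ on $(0,1]\times\bR$ with
\begin{equation}\label{eq:P}
P(\kappa,t)\ll(1+\kappa|t|)^{-N}\ \text{ for all }N,\qquad P(\kappa,t)=1+O\bigl(\kappa(1+|t|)\bigr),
\end{equation}
and there are numbers $c_R=1+O(R^{-1})$, such that for all $k\in\bZ$
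\[
1_{k=0}=\frac{c_R}{R^2}\sum_{q\leq R}\ \sumstar_{a\bmod q}e\Bigl(\frac{ak}q\Bigr)\int_\bR P\Bigl(\frac qR,t\Bigr)e\Bigl(\frac{tk}{R^2}\Bigr)dt.
\]
\end{lem}

\begin{proof}
Take a smooth $\omega\geq0$ with support in $(\frac12,1)$ and integral $1$, and put $c_R=R/\sum_j\omega(j/R)$. Pairing complementary divisors gives
\[
1_{k=0}=\frac{c_R}R\sum_{j\geq1,\ j\mid k}\Bigl(\omega\Bigl(\frac jR\Bigr)-\omega\Bigl(\frac{|k|}{jR}\Bigr)\Bigr).
\]
Detecting $j\mid k$ by additive characters, this becomes
\begin{gather*}
\frac{c_R}{R^2}\sum_{q\geq1}\ \sumstar_{a\bmod q}e\Bigl(\frac{ak}q\Bigr)\Omega\Bigl(\frac qR,\frac k{R^2}\Bigr),\\
\Omega(\kappa,y)=\sum_{j\geq1}\frac1{\kappa j}\Bigl(\omega(\kappa j)-\omega\Bigl(\frac{|y|}{\kappa j}\Bigr)\Bigr).
\end{gather*}
Put $I=\int\omega(t)\,dt/t$ and $\phi(s)=I-\sum_{j\geq1}j^{-1}\omega(|s|/j)$. By Poisson summation in $j$, the function $\phi$ is Schwartz, and
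\[
\Omega(\kappa,y)=\kappa^{-1}\phi(y/\kappa)+\eta(\kappa)\quad\text{with }\eta(\kappa)\ll\kappa^N.
\]
Moreover $\int_{-S}^S\phi=2\int\omega(t)\{S/t\}\,dt\to1$ as $S\to\infty$, so $\widehat\phi(0)=1$.

Multiply the identity by $f(k/R^2)$, where $f$ is smooth, supported in $(-\frac12,\frac12)$, and $f(0)=1$. The left side is unchanged and the terms with $q>R$ vanish. Let $P(\kappa,\cdot)$ be the Fourier transform of $\Omega(\kappa,\cdot)f$. Then
\[
P(\kappa,t)=\int\widehat\phi(\kappa(t-s))\widehat f(s)\,ds+\eta(\kappa)\widehat f(t),
\]
which gives \eqref{eq:P}.
\end{proof}

\subsection{The integrals}
Let $\Gamma=x_0+\Lambda$, where $x_0\in\bZ^d$ and $\Lambda\subset\bZ^d$ is a lattice of rank $r\geq4$. Let $\Lambda^*$ be the dual lattice inside the span of $\Lambda$, and let $\Pi$ be the affine span of $R^{-1}\Gamma$. Let $w$ be a smooth function on $\Pi$, supported in a fixed bounded subset of $\bR^d$. For $\zeta$ in the span of $\Lambda$ put
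\begin{gather*}
W(t,\zeta)=\int_\Pi w(y)e\bigl(t(Q(y)-1)-\zeta\cdot y\bigr)dy,\\
J_\kappa(\zeta)=\int_\bR P(\kappa,t)W(t,\zeta)\,dt,\qquad J_0(\zeta)=\int_\bR W(t,\zeta)\,dt.
\end{gather*}
We always assume that $\min_\Pi Q<1$. By Fourier inversion, $J_0(\zeta)$ is then the integral of $w(y)e(-\zeta\cdot y)$ against the measure $dy/dQ$ on $\Pi\cap\{Q=1\}$.

Lemma \ref{lem:delta} and Poisson summation on the cosets of $q\Lambda$ give
\begin{equation}\label{eq:formula}
\sum_{x\in\Gamma\cap X(n)}w\Bigl(\frac xR\Bigr)=\frac{c_RR^{r-2}}{\operatorname{covol}\Lambda}\sum_{q\leq R}q^{-r}\sum_{m\in\Lambda^*}S_q(m)J_{q/R}\Bigl(\frac{Rm}q\Bigr),
\end{equation}
where
\[
S_q(m)=\sumstar_{a\bmod q}\ \sum_{x\in\Gamma/q\Lambda}e\Bigl(\frac{a(Q(x)-n)+m\cdot x}q\Bigr).
\]

\begin{lem}\label{lem:int}
Suppose that the derivatives of $w$ of each order $j\geq0$ are $O_j(K^j)$, where $K\geq1$. For $0\leq\kappa\leq1$ and $0\leq\theta\leq\frac12$ we have
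\begin{align}
J_\kappa(\zeta)&\ll K^{O(1)}(1+|\zeta|)^{1-r/2}(1+\kappa|\zeta|)^{-N},\label{eq:J1}\\
J_\kappa(\zeta)-J_0(\zeta)&\ll K^{O(1)}\kappa^\theta(1+|\zeta|)^{1+\theta-r/2}.\label{eq:J2}
\end{align}
The bounds are uniform in $\Gamma$, and the exponents of $K$ depend only on $d$ and $N$.
\end{lem}

\begin{proof}
The Fourier transform of $e(tQ)$ on $\Pi$ has absolute value $\asymp|t|^{-r/2}$, so $W\ll|t|^{-r/2}\|\widehat w\|_1$. If $|\zeta|$ exceeds a large multiple of $1+|t|$, repeated integration by parts gives $W\ll K^{O(1)}|\zeta|^{-N}$ for every $N$. Together with the trivial bound this yields, for every $N$,
\[
W(t,\zeta)\ll K^{O(1)}(1+|t|)^{-r/2}\Bigl(1+\frac{|\zeta|}{1+|t|}\Bigr)^{-N}.
\]
Now integrate over $t$. For \eqref{eq:J1} use \eqref{eq:P} and the inequality $1+\kappa|\zeta|\leq(1+\kappa|t|)(1+|\zeta|/(1+|t|))$. For \eqref{eq:J2} use $P(\kappa,t)-1\ll\kappa^\theta(1+|t|)^\theta$.
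\end{proof}

\subsection{The complete sums}
In a basis of $\Lambda$, the function $Q-n$ on $\Gamma$ is an integral quadratic polynomial $F$ in $r$ variables. Let $A_\Lambda$ be its Hessian matrix, and put
\[
\Delta=\det A_\Lambda\asymp(\operatorname{covol}\Lambda)^2,\qquad F_0=\min_{\bR^r}F,\qquad D=2\Delta F_0.
\]
Then $-n\leq F_0<0$, and $D$ is a non-zero integer. Write $m\in\Lambda^*$ in the dual basis, and set
\[
F^*(m)=\tfrac12m^tA_\Lambda^{-1}m,\qquad T_q(m)=q^{-(r+1)/2}|S_q(m)|.
\]
The number $T_q(m)$ depends only on $m$ modulo $q$. For coprime $q_1,q_2$ the Chinese remainder theorem gives
\begin{equation}\label{eq:mult}
T_{q_1q_2}(m)=T_{q_1}(\bar q_2m)\,T_{q_2}(\bar q_1m).
\end{equation}
The kernel of $A_\Lambda$ modulo $q$ has at most $\Delta$ elements. Squaring the inner sum in $S_q(m)$ therefore shows that
\begin{equation}\label{eq:triv}
T_q(m)\leq(\Delta q)^{1/2}.
\end{equation}
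For $p\nmid2\Delta$ we complete the square and evaluate the Gauss sum:
\begin{equation}\label{eq:Kl}
T_{p^j}(m)=p^{-j/2}\biggl|\ \sumstar_{a\bmod p^j}\Bigl(\frac ap\Bigr)^{jr}e\Bigl(\frac{aF_0-\bar aF^*(m)}{p^j}\Bigr)\biggr|,
\end{equation}
where $F_0$ and $F^*(m)$ are read modulo $p^j$. By the classical bounds for Kloosterman and Sali\'e sums \cite[Chapters 11 and 12]{IK}, this is at most $2(D,p^j)^{1/2}$. If $j=1$ and $r$ is odd, it is always at most $2$, because for $p\mid D$ the sum is a Gauss sum or zero. Hence
\begin{equation}\label{eq:g}
T_q(m)\leq\Delta^{1/2}g(q),
\end{equation}
where $g$ is the multiplicative function with
\[
g(p^j)=\begin{cases}p^{j/2}&\text{if }p\mid2\Delta,\\
2&\text{if }p\nmid2\Delta,\ j=1\text{ and }r\text{ is odd},\\
2(D,p^j)^{1/2}&\text{otherwise.}\end{cases}
\]
In the following series the Euler factors at $p\nmid2D\Delta$ are $1+O(p^{-9/8})$ and the others are $O(1)$, so
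\begin{equation}\label{eq:gsum}
\sum_{q\geq1}g(q)q^{-9/8}\ll|D\Delta|^\epsilon.
\end{equation}

\subsection{Local densities}
The singular series of $\Gamma$ converges absolutely by \eqref{eq:g} and \eqref{eq:gsum}. It is given by
\begin{gather*}
\fS_\Gamma=\sum_{q\geq1}q^{-r}S_q(0)=\prod_p\fS_{\Gamma,p},\\
\fS_{\Gamma,p}=\lim_{j\to\infty}p^{-j(r-1)}\#\{x\in\Gamma/p^j\Lambda:Q(x)\equiv n\bmod p^j\}.
\end{gather*}
For $\Gamma=\bZ^d$ it equals $\fS(n)$. The next lemma will take care of small primes.

\begin{lem}\label{lem:local}
For each prime $p$ there is an integer $s_p\geq0$, depending only on $p$ and $Q$, with the following property. For every $n\in Q(\bZ_p^d)$ and every primitive $v\in\bZ_p^d$ there is $x\in\bZ_p^d$ with $Q(x)=n$ and $Ax\wedge v\not\equiv0\bmod p^{s_p+1}$.
\end{lem}

\begin{proof}
The map $Q$ is a submersion on $\bQ_p^d\setminus\{0\}$, and it has a primitive zero because $d\geq5$. So for some $j\geq1$ every element of $p^j\bZ_p$ is the value of a primitive vector. It follows that the compact open set $Z=\bZ_p^d\setminus p^j\bZ_p^d$ satisfies $Q(Z)=Q(\bZ_p^d)$.

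Given $(n,v)$, the set $Z\cap\{Q=n\}$ is a non-empty manifold of dimension $d-1$. It is not contained in a line, so it contains an $x$ with $Ax\wedge v\neq0$. For all $(n',v')$ near $(n,v)$ there is $x'$ near $x$ with $Q(x')=n'$ and $|Ax'\wedge v'|_p=|Ax\wedge v|_p$. The lemma follows because the set of pairs $(n,v)$ is compact.
\end{proof}

For $\Gamma=\bZ^d$ we have $\fS_{\Gamma,p}=1+O(p^{-3/2})$ by \eqref{eq:triv}. Lemma \ref{lem:local} and Hensel's lemma bound each factor from below, uniformly in $n\in\cN$. This recovers the standard facts that $\fS(n)\ll1$ for all $n$ and $\fS(n)\gg1$ for $n\in\cN$.

\section{Generic directions}\label{sec:generic}

\begin{thm}\label{thm:generic}
Fix $0<\delta<\frac12$. Then \eqref{eq:count} holds for all large $n$ such that $L$ is $(R,\delta)$-generic.
\end{thm}

Put $C=(\log R)^{1/10}$. The Beurling--Selberg functions \cite{Va} give continuous $\psi_-\leq1_{(0,h]}\leq\psi_+$ with $\widehat\psi_\pm$ supported in $[-C,C]$, with $\widehat\psi_\pm(0)=h\pm1/C$, and with $\psi_\pm(s)\ll(1+s^2)^{-1}$ uniformly in $h$ and $C$. So it suffices to prove, for $\psi=\psi_\pm$, that
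\begin{equation}\label{eq:smooth}
\sum_{x\in X(n)}\psi(L(x)-b)=R^{d-3}\Bigl(\fS(n)\sigma(b/R)\widehat\psi(0)+O\bigl(C(\log R)^{-1/5}\bigr)\Bigr).
\end{equation}

In this section $\Gamma=\Lambda=\bZ^d$, so $r=d$, $\Delta=\det A$ and $F_0=-n$. Fix a smooth compactly supported $w$ that equals $1$ on $\{Q=1\}$. Expand $\psi$ as a Fourier integral, and apply \eqref{eq:formula} to the weights $w(y)e(\tau RL(y))$. The left side of \eqref{eq:smooth} becomes
\begin{gather}
c_RR^{d-3}\sum_{q\leq R}q^{-d}\sum_{m\in\bZ^d}S_q(m)I_q(m),\label{eq:expand}\\
I_q(m)=R\int_{-C}^C\widehat\psi(\tau)e(-\tau b)J_{q/R}\Bigl(\frac Rq(m-q\tau u)\Bigr)d\tau,\notag
\end{gather}
where $J_\kappa$ is formed with the fixed weight $w$.

\subsection{Step I: The main term}
Substituting $\tau=s/R$ gives
\[
I_q(0)=\int\widehat\psi(s/R)e(-sb/R)J_{q/R}(-su)\,ds.
\]
We have $\widehat\psi(s/R)=\widehat\psi(0)+O(|s/R|^{1/4})$ and $J_0(-su)=\int\sigma(\beta)e(s\beta)\,d\beta$. Lemma \ref{lem:int} with $\theta=\frac14$ and Fourier inversion now yield
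\[
I_q(0)=\widehat\psi(0)\sigma(b/R)+O\bigl((q/R)^{1/4}\bigr).
\]
Since $q^{-d}S_q(0)\ll q^{-3/2}$ by \eqref{eq:triv}, the terms with $m=0$ in \eqref{eq:expand} produce the main term of \eqref{eq:smooth} with an error $O(R^{d-3-1/4})$.

For the other terms put
\[
\Phi_q(m)=\Bigl(1+\frac{|m|}{Cq}\Bigr)^{-2}(1+\rho(m))^{-d}.
\]
Then $\sum_m\Phi_q(m)\ll Cq$ by \eqref{eq:tube}. For $|\tau|\leq C$ we have $(1+|m-q\tau u|)^{-d-2}\ll\Phi_q(m)$. So \eqref{eq:J1} gives
\begin{align*}
I_q(m)&\ll R\,\Phi_q(m)\int_\bR\Bigl(1+\frac Rq|m-q\tau u|\Bigr)^{-3/2}d\tau\\
&\ll\Phi_q(m)\Bigl(1+\frac{R\rho(m)}q\Bigr)^{-1/2}.
\end{align*}
It therefore remains to show that $\sum_{q\leq R}E_q\ll C(\log R)^{-1/5}$, where
\[
E_q=q^{-\frac{d-1}2}\sum_{m\neq0}T_q(m)\Phi_q(m)\Bigl(1+\frac{R\rho(m)}q\Bigr)^{-1/2}.
\]

\subsection{Step II: Small moduli}

\begin{lem}\label{lem:sparse}
If $L$ is $(R,\delta)$-generic and $q\leq R$, then
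\[
\sum_{m\neq0}\Phi_q(m)\Bigl(1+\frac{R\rho(m)}q\Bigr)^{-1/2}\ll Cq\Bigl(\frac qR\Bigr)^{\delta/8}.
\]
\end{lem}

\begin{proof}
Put $Y=(R/q)^{\delta/4}$ and $\lambda=Yq/R$, so that $Y\geq1$ and $Y\lambda\leq1$. The terms with $\rho(m)>\lambda$ contribute $O(CqY^{-1/2})$. For the other terms it suffices, by a dyadic decomposition, to show that for $U\geq q$ the set
\[
Z=\{m\in\bZ^d\setminus\{0\}:|m|\leq U,\ \rho(m)\leq\lambda\}
\]
has $O(U/Y)$ elements.

Suppose first that no non-zero $v\in\bZ^d$ has $|v|\leq Y$ and $\rho(v)\leq2\lambda$. Then the points of $Z\cup\{0\}$ are more than $Y$ apart and lie within distance $1$ of a line. So $Z$ is empty if $U\leq Y$, and $\#Z\ll U/Y$ otherwise.

Suppose now that there is such a $v$. Then $\rho(v)>R^{\delta-1}$ because $L$ is generic. Choose an integer multiple $v_1$ of $v$ with $2\lambda<\rho(v_1)\leq4\lambda$. It satisfies
\[
Y|v_1|\leq Y\cdot4\lambda R^{1-\delta}\cdot Y=4Y^3R^{-\delta}q\leq4q.
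\]
The sets $Z+iv_1$, for integers $0\leq i\leq Y$, are pairwise disjoint, and they lie in the region $|m|\leq5U$, $\rho(m)\leq5$. By \eqref{eq:tube} we get $Y\cdot\#Z\ll U$.
\end{proof}

By \eqref{eq:g} and the lemma,
\begin{equation}\label{eq:Eq}
E_q\ll Cg(q)q^{-\frac{d-3}2}(q/R)^{\delta/8}.
\end{equation}
If $d\geq6$, then \eqref{eq:gsum} gives $\sum_{q\leq R}E_q\ll CR^{-\delta/16}$, and the proof is complete.

From now on $d=5$. For $p\nmid2\Delta$ we have $g(p)=2$ and $g(p^j)\leq2p^{j/2}$, so $\sum_{j\geq1}g(p^j)p^{-j}\leq4/p+O(p^{-3/2})$. Hence
\begin{equation}\label{eq:logs}
\sum_{q\leq R}\frac{g(q)}q\ll(\log R)^4,\qquad\sum_{q\leq R}\frac{2^{\nu(q)}g(q)}q\ll(\log R)^8.
\end{equation}
Put $R_0=R(\log R)^{-40/\delta}$. Then \eqref{eq:Eq} and \eqref{eq:logs} give $\sum_{q\leq R_0}E_q\ll C/\log R$.

\subsection{Step III: Large moduli in dimension five}
Put $H=R^{\delta/10}$. We first find two directions in which $\Phi_q$ varies slowly.

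\begin{lem}\label{lem:two}
If $L$ is $(R,\delta)$-generic, there are linearly independent $f_1,f_2\in\bZ^5$ with $H\rho(f_i)\leq2$ and $H|f_i|\leq R_0$.
\end{lem}

\begin{proof}
By Minkowski's theorem, every line through the origin in $\bR^5$ passes within $1/H$ of a non-zero integer vector of length $O(H^4)$. Let $f_1$ be such a vector for the line $\bR u$. Then $|f_1|\leq R^\delta$, so $R^{\delta-1}<\rho(f_1)\leq1/H$. Write the orthogonal projection of $f_1$ to $u^\perp$ as $\rho(f_1)\xi$, with a unit vector $\xi$.

Applying the same fact to the line $\bR\xi$, we find a non-zero $f\in\bZ^5$ and a real $s\ll H^4$ with $|f-s\xi|\leq1/H$. Put $f_2=f-jf_1$, where $j$ is an integer nearest to $s/\rho(f_1)$. Then $\rho(f_2)\leq2/H$, and
\[
H|f_2|\ll H^9R^{1-\delta}=R^{1-\delta/10}=o(R_0).
\]
The vectors $f_1$ and $f$ make angles $O(1/H)$ with the two perpendicular lines $\bR u$ and $\bR\xi$. So they are independent, and so are $f_1$ and $f_2$.
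\end{proof}

Let $R_0<q\leq R$. For integers $0\leq i,j<H$ we have $\Phi_q(m+if_1+jf_2)\asymp\Phi_q(m)$. Drop the last factor in $E_q$, include $m=0$, and average over these shifts. This gives
\begin{equation}\label{eq:G}
E_q\ll C\,\frac{G(q)}q,\qquad G(q)=\max_{m\in\bZ^5}\frac1{H^2}\sum_{0\leq i,j<H}T_q(m+if_1+jf_2).
\end{equation}
Let $\Delta_1$ be the Gram determinant of $f_1,f_2$ with respect to the positive definite integral matrix $\Delta A^{-1}$. It is a positive integer of size $R^{O(1)}$. Call a prime $p$ \emph{good} if $p>200$ and $p\nmid n\Delta\Delta_1$.

\begin{lem}\label{lem:salie}
Let $p$ be good and let $c$ be prime to $p$. For every $m\in\bZ^5$,
\[
\frac1{p^2}\sum_{i,j\bmod p}T_p\bigl(c(m+if_1+jf_2)\bigr)\leq\frac34.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Kl} we have $T_p(m)=t(F^*(m))$, where
\[
t(k)=p^{-1/2}\biggl|\ \sumstar_{a\bmod p}\Bigl(\frac ap\Bigr)e\Bigl(-\frac{an+\bar ak}p\Bigr)\biggr|\leq2.
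\]
For $p\nmid k$, the substitution $a\mapsto k\bar n\bar a$ multiplies the sum by $(\frac{nk}p)$. So $t(k)=0$ for at least $(p-1)/2$ residues $k$. By orthogonality $\sum_kt(k)^2=p-1$, and the Cauchy--Schwarz inequality gives $\sum_kt(k)\leq p/\sqrt2$.

The polynomial $F^*(c(m+if_1+jf_2))$ in $(i,j)$ has a non-degenerate quadratic part modulo $p$. So it takes one value at most $2p$ times and every other value at most $p+1$ times. The average in the lemma is therefore at most $(1+1/p)/\sqrt2+4/p<3/4$.
\end{proof}

Put $\ell=\log\log R$ and $z=H^{1/\ell^2}$. Let $g_1$ be the multiplicative function with $g_1(p)=3/4$ for good primes $p\leq z$, which agrees with $g$ at all other prime powers. For a given $q$, let $q_0$ be the product of the good primes $p\leq z$ with $p\mid q$ and $p^2\nmid q$.

Suppose that $q_0\leq H$. Factor $T_q$ by \eqref{eq:mult}, and bound the factor belonging to $q/q_0$ by \eqref{eq:g}. The remaining factor is non-negative and has period $q_0$ in $i$ and in $j$. Its average in \eqref{eq:G} is thus at most a constant times its complete average modulo $q_0$. By Lemma \ref{lem:salie} and the Chinese remainder theorem, the complete average is at most $(3/4)^{\nu(q_0)}$. Hence $G(q)\ll g_1(q)$.

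If $q_0>H$, then $\nu(q)>\ell^2$. Since always $G(q)\ll g(q)$, we see from \eqref{eq:logs} that these moduli contribute $\ll C2^{-\ell^2}(\log R)^8\ll C/\log R$ to $\sum E_q$.

To sum $g_1$ we use the following standard bound \cite[Theorem III.3.5]{Te}. Let $f\geq0$ be multiplicative, with $\sum_{p\leq y}f(p)\log p\leq B_1y$ for all $y$ and $\sum_p\sum_{j\geq2}f(p^j)p^{-j}\log p^j\leq B_2$. Then, for $U>1$,
\[
\sum_{q\leq U}f(q)\leq(B_1+B_2+1)\frac U{\log U}\sum_{q\leq U}\frac{f(q)}q.
\]
For $f=g_1$ we may take $B_1\ll1$ and $B_2\ll1+\sum_{p\mid n}(\log p)/p\ll\ell$. Moreover,
\begin{align*}
\sum_{q\leq R}\frac{g_1(q)}q&\ll\prod_{p\leq z}\Bigl(1+\frac3{4p}\Bigr)\prod_{z<p\leq R}\Bigl(1+\frac2p\Bigr)\prod_{p\mid n\Delta_1}\Bigl(1+\frac{O(1)}p\Bigr)\\
&\ll\ell^{O(1)}(\log R)^{3/4}.
\end{align*}
The range $R_0<q\leq R$ is covered by $O(\ell)$ dyadic intervals. Therefore
\[
\sum_{R_0<q\leq R}\frac{g_1(q)}q\ll\ell^{O(1)}(\log R)^{-1/4}\ll(\log R)^{-1/5}.
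\]
This proves \eqref{eq:smooth}, and with it Theorem \ref{thm:generic}.\qed

\section{Points on rational hyperplanes}\label{sec:grids}

For $v\in\bR^d$ put $\|v\|_*=\max\{v\cdot y:Q(y)=1\}$.

\begin{thm}\label{thm:grid}
There are $0<\delta<\frac12$ and $M\geq1$, depending only on $Q$, and for each $n\in\cN$ and each primitive $v\in\bZ^d$ a residue class $k_0(n,v)$ modulo $M$, such that the following holds. Let $0<\varepsilon<1$, let $n$ be large in terms of $Q$ and $\varepsilon$, and let $|v|\leq R^\delta$. Suppose that $y\in\bR^d$ satisfies $Q(y)=n$, and that $k=v\cdot y$ is an integer with
\[
k\equiv k_0(n,v)\bmod M,\qquad|k|\leq(1-\varepsilon)R\|v\|_*.
\]
Then there is $x\in X(n)$ with $v\cdot x=k$ and $|x-y|\leq R^{1-2\delta}$.
\end{thm}

We apply \S\ref{sec:formula} to $\Gamma=\{x\in\bZ^d:v\cdot x=k\}$. This is a translate of $\Lambda=\bZ^d\cap v^\perp$, which has rank $r=d-1$ and covolume $|v|$ (see for example \cite[\S1]{AES}). The dual $\Lambda^*$ is the orthogonal projection of $\bZ^d$ to $v^\perp$. The projection of $x$ has length $|x\wedge v|/|v|$, so the non-zero vectors of $\Lambda^*$ have length at least $1/|v|$. We have $\Delta\asymp|v|^2$ and $0<|D|\ll R^3$. Also $\min_\Pi Q\leq(1-\varepsilon)^2$, so $\Pi\cap\{Q=1\}$ is an ellipsoid through $y/R$ whose semiaxes are $\asymp_\varepsilon1$.

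\subsection{The choice of the residue class}

\begin{lem}\label{lem:series}
One can choose $M$ and $k_0(n,v)$ so that $\fS_\Gamma\gg R^{-1/8}$ whenever $v$ and $k$ are as in Theorem \ref{thm:grid}.
\end{lem}

\begin{proof}
Let $p\nmid2\det A$. The quadratic part of $F$ modulo $p$ is the restriction of a non-degenerate form to a hyperplane, so its rank is at least $d-2\geq3$. By the evaluation of Gauss sums, $F$ has $p^{r-1}+O(p^{r-3/2})$ zeros modulo $p$. Its gradient vanishes at no more than $p^{r-3}$ points. Hensel's lemma shows that $\fS_{\Gamma,p}\geq\frac12$ for all $p\geq p_0$, where $p_0$ depends only on $Q$. If $p\nmid2D\Delta$, then $\fS_{\Gamma,p}=1+O(p^{-3/2})$ by the bound following \eqref{eq:Kl}. Hence
\[
\prod_{p\geq p_0}\fS_{\Gamma,p}\gg2^{-\nu(2|D|\Delta)}\gg R^{-1/8}.
\]

For $p<p_0$, let $x_p$ be the point that Lemma \ref{lem:local} provides for $(n,v)$. Put $M=\prod_{p<p_0}p^{2s_p+1}$, and define $k_0$ by $k_0\equiv v\cdot x_p\bmod p^{2s_p+1}$ for all these $p$. If $k\equiv k_0\bmod M$, then $x_p$ solves the system $Q(x)=n$, $v\cdot x=k$ modulo $p^{2s_p+1}$, and some $2\times2$ minor of its Jacobian matrix at $x_p$ has valuation at most $s_p$. Change the other $d-2$ coordinates by arbitrary multiples of $p^{2s_p+1}$, and solve for the two coordinates of the minor by Hensel's lemma. This gives $\fS_{\Gamma,p}\geq p^{-(2s_p+1)(d-2)}$.
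\end{proof}

\subsection{Proof of Theorem \ref{thm:grid}}
Put $K=R^{2\delta}$, so that $|v|\leq K$. Fix a smooth $w_0\geq0$ that is supported in the unit ball and equals $1$ near the origin. Let $w(y')=w_0(K(y'-y/R))$ for $y'\in\Pi$. Then $J_0(0)\gg_\varepsilon K^{2-d}$. By Lemma \ref{lem:int},
\[
J_{q/R}(0)=J_0(0)+O\bigl(K^{O(1)}(q/R)^{1/2}\bigr).
\]
The points of $\Lambda^*$ are at least $1/K$ apart, so the same lemma gives
\[
\sum_{m\in\Lambda^*\setminus\{0\}}\Bigl|J_{q/R}\Bigl(\frac{Rm}q\Bigr)\Bigr|\ll K^{O(1)}\Bigl(\frac qR\Bigr)^{1/2}\sum_{m\in\Lambda^*}(1+|m|)^{-d}\ll K^{O(1)}\Bigl(\frac qR\Bigr)^{1/2}.
\]
By \eqref{eq:g} we have $q^{-r}S_q(m)\ll Kg(q)q^{-3/2}$. Thus the double sum in \eqref{eq:formula} differs from $\fS_\Gamma J_0(0)$ by
\[
\ll K^{O(1)}\sum_{q\geq1}\frac{g(q)}{q^{3/2}}\min\Bigl(1,\frac qR\Bigr)^{1/2}\ll\frac{K^{O(1)}}{R^{3/8}}\sum_{q\geq1}\frac{g(q)}{q^{9/8}}\ll\frac{K^{O(1)}}{R^{1/4}},
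\]
where we used \eqref{eq:gsum}. On the other hand, $\fS_\Gamma J_0(0)\gg_\varepsilon K^{2-d}R^{-1/8}$ by Lemma \ref{lem:series}. All exponents of $K$ depend only on $d$. So if $\delta$ is small enough in terms of $d$, the left side of \eqref{eq:formula} is positive for large $n$. Any point that contributes to it is as required.\qed

\section{Deducing Theorems \ref{thm:main} and \ref{thm:count}}\label{sec:deduce}

\subsection{Diophantine forms}
Suppose that $\rho(m)\gg|m|^{-B}$ with $B\geq1$, and take $\delta=1/(2B+2)$. Then \eqref{eq:approx} has no solution for large $R$, and Theorem \ref{thm:count} follows from Theorem \ref{thm:generic}.

The hypothesis on $L$ cannot be dropped. The following argument is modelled on that of Eskin, Margulis and Mozes \cite{EMM} for indefinite forms; see also \cite{Sa2}.

\begin{prop}\label{prop:baire}
Let $Q$ be the sum of five squares. For a residual set of unit vectors $u$,
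\[
\limsup_{n\to\infty}\frac1n\,\#\{x\in X(n):|u\cdot x|<\tfrac12\}=\infty.
\]
\end{prop}

\begin{proof}
Let $v\in\bZ^5$ be primitive and put $r_v(n)=\#(X(n)\cap v^\perp)$. The lattice $\bZ^5\cap v^\perp$ has determinant $|v|^2$. If $p$ is odd and $|v|^2$ is a non-zero square modulo $p$, then $Q$ has $p^3+p^2-p$ zeros on this lattice modulo $p$. For a product $q$ of distinct such primes, counting lattice points in a large ball gives
\[
\sum_{n\leq U,\ q\mid n}r_v(n)\sim c_v\frac{U^2}q\prod_{p\mid q}\Bigl(1+\frac1p-\frac1{p^2}\Bigr)\qquad(U\to\infty),
\]
with $c_v>0$. The product is unbounded as $q$ varies, so $\limsup r_v(n)/n=\infty$.

For $j\geq1$, consider the unit vectors $u$ for which the count in the proposition exceeds $jn$ for some $n>j$. They form an open set. It contains every $v/|v|$, so it is dense. The intersection of these sets is the required residual set.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}
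Take $\delta$ and $M$ from Theorem \ref{thm:grid}. Let $n\in\cN$ be large and let $|b|\leq(1-\varepsilon)R$. If $L$ is $(R,\delta)$-generic, apply Theorem \ref{thm:generic} with $h=\varepsilon/2$. Since $\fS(n)\sigma(b/R)\gg_\varepsilon1$, the count is positive.

Otherwise some non-zero $v\in\bZ^d$ satisfies \eqref{eq:approx}, and we may take it to be primitive. Write $v=\alpha u+v'$ with $v'\perp u$. Then $|v'|=\rho(v)\leq R^{\delta-1}$ and $|\alpha|\asymp|v|$. Consider the connected band
\[
\mathcal B=\{y\in\bR^d:Q(y)=n,\ |L(y)-b|\leq\varepsilon/2\}.
\]
We claim that $v\cdot y$ ranges over an interval of length $\gg_\varepsilon|v|+R\rho(v)$ as $y$ ranges over $\mathcal B$.

Let $y_0$ be the point of $\{Q=1\}$ with $L(y_0)=1$. For $|b'-b|\leq\varepsilon/2$, the slice $\{Q=n,\ L=b'\}$ is an ellipsoid in a translate of $u^\perp$, with centre $b'y_0$ and semiaxes $\gg_\varepsilon R$. On this slice $v\cdot y$ fills an interval of length $\gg_\varepsilon R\rho(v)$ centred at $b'\,v\cdot y_0$. As $v\cdot y_0=\alpha+O(\rho(v))$, these centres fill an interval of length $\gg_\varepsilon|v|$. This proves the claim.

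Because $L$ is irrational, the infimum of $|v|+R\rho(v)$ over all non-zero $v\in\bZ^d$ tends to infinity with $R$. So for large $n$ there is $y\in\mathcal B$ such that $k=v\cdot y$ is an integer in the class $k_0(n,v)$ modulo $M$. We have
\[
|k|\leq|\alpha|\bigl((1-\varepsilon)R+1\bigr)+O(R\rho(v)),\qquad\|v\|_*=|\alpha|+O(\rho(v)),
\]
and hence $|k|\leq(1-\varepsilon/2)R\|v\|_*$ for large $n$. Theorem \ref{thm:grid} now gives $x\in X(n)$ with $v\cdot(x-y)=0$ and $|x-y|\leq R^{1-2\delta}$. For this point
\[
|L(x)-L(y)|=\frac{|v'\cdot(x-y)|}{|\alpha|}\ll R^{\delta-1}R^{1-2\delta}=R^{-\delta}.
\]
Thus $|L(x)-b|<\varepsilon$ once $n$ is large, uniformly in $b$.\qed

\end{document}
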